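\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\LimitD}{\overset{d}{\longrightarrow}}
\newcommand{\runin}[1]{\paragraph{\textbf{\emph{#1}}}}

\title{A short proof of the Gaussian limit for the longest queue\\ in large-scale assembly systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An assembly system waits for its slowest component. For $N$ production lines with independent Brownian fluctuations and a common Brownian demand, Meijer, Schol, van Jaarsveld, Vlasiou, and Zwart showed that the longest steady-state queue, centered and divided by $\sqrt{\log N}$, has a Gaussian limit. We give a short proof of this theorem. One pathwise inequality compares the system with three systems that have deterministic demand and slightly different capacities. Beyond the basic properties of Brownian motion, we use only that its supremum under a negative drift is exponentially distributed. The same computation gives convergence in $L_1$ at rate $(\log N)^{-1/6}$. This sharpens the known cost guarantee for the associated inventory and capacity rule, and extends it to the efficiency-driven regime.
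\end{abstract}

\section{Introduction}
A manufacturer that builds a product from thousands of components cannot start assembly until the last of them is available. How much stock and spare capacity it needs therefore depends on the largest backlog among its production lines. These backlogs are dependent, since a surge in demand reaches every line at once. \citet{meijer} model this situation as a Brownian fork-join queue with $N$ servers, and base their inventory and capacity rules on the behavior of the longest queue for large $N$.

\runin{Extreme-value limit.}
Let $\sigma^2$ and $\sigma_A^2$ be the variances of production and demand, let $\beta$ be the net capacity, and let $M_N(\beta)$ be the longest steady-state queue. The main theorem of \citet[Theorem 5.2]{meijer} states that
\[
\frac{M_N(\beta)-\frac{\sigma^2}{2\beta}\log N}{\sqrt{\log N}}\LimitD\frac{\sigma\sigma_A}{\sqrt2\,\beta}X,
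\]
where $X$ is standard normal. The Gaussian term is the demand fluctuation accumulated up to time $T=\frac{\sigma^2}{2\beta^2}\log N$. The original proof shows that times far from $T$ do not contribute, by cutting the time axis into three intervals and estimating each by a different method.

\runin{New proof.}
We treat all times at once. The demand fluctuation at time $s$ differs from that at time $T$ by at most $R+\epsilon|s-T|$, where $R$ is a random variable with mean of order $1/\epsilon$. Since $\epsilon|s-T|$ is the larger of two affine functions of $s$, it can be absorbed into the drift. What remains are systems with deterministic demand and net capacities $\beta\pm\epsilon$, in which the longest queue is a maximum of independent exponentials. This gives the upper bound. The lower bound follows from the same inequality with the sign of the demand fluctuation reversed.

\runin{Summary of results.}
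Theorem \ref{thm:main} contains the limit above, under the original hypotheses, together with an explicit $L_1$ error bound for every $N\geq3$. Its proof occupies Appendices \ref{app:prelim} and \ref{app:main} and uses no result of \citet{meijer}. As an application, Theorem \ref{thm:cost} improves their bound on the relative excess cost of the Gaussian dimensioning rule from $o((\log N)^{-1/2})$ to $O((\log N)^{-2/3})$.

\runin{Overview.}
Section \ref{sec:lit} compares our argument with earlier ones, and Section \ref{sec:model} sets up the model. Section \ref{sec:stoch} presents the limit theorem and its application. Section \ref{sec:concl} concludes, and Appendix \ref{app} contains the proofs.

\section{Literature Review}\label{sec:lit}
The closest work is \citet{meijer}; our references to its statements follow the numbering of the arXiv version. The proof given there rests on four lemmas (Lemmas 5.3--5.6). The lower bound comes from the Gumbel limit for maxima of normal variables. Early times are handled with the finite-horizon law of the Brownian supremum and normal tail asymptotics, and late times with a Chernoff bound with tuned parameters. A window around $T$ is handled with the reflection principle, and its relative width is sent to zero after $N\to\infty$. Convergence in $L_1$, without a rate, is a separate result (Lemma 5.7) that also needs a truncation argument and the moment convergence theorem of \citet{pickands}. None of these steps appears in our proof.

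Later papers have broadened the theorem. \citet{svz25} prove it for fork-join systems of $GI/GI/1$ queues. They keep the three time intervals, and use an exponential change of measure, finite-horizon ruin asymptotics, Chernoff bounds, and Donsker's theorem. \citet{jipengA,jipengB} treat self-similar Gaussian processes with nonlinear trends, building on exact tail asymptotics for Gaussian suprema. \citet{svz23} study large deviations of the longest queue in the Brownian model. These results cover settings that we do not consider.

Several of our ingredients are borrowed. The time $T$ and the coupling with the demand at that time are due to \citet{meijer}. So is the device of moving a small part of the drift from the servers to the demand, which appears in the proofs of their Lemmas 5.5 and 5.7 and, in a large-deviations form, in \citet{svz23}. Controlling a maximizer by perturbing the parameter of an explicitly solvable model is familiar from last-passage percolation; see \citet{cg} and \citet{bcs}. The balance between a Brownian fluctuation and a quadratic loss, which produces the exponent $1/3$, is that of \citet{kp}. Our lower bound is the usual reflection argument by which an upper bound on a convex function yields a lower bound. The contribution of this paper is to anchor the transfer of drift at $T$ and make it in both directions, so that one inequality proves the whole theorem. We are not aware of an earlier proof of this form.

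\section{Model and preliminaries}\label{sec:model}
\runin{Brownian fork-join queue.}
Fix $\sigma,\sigma_A,\beta>0$. Let $W_1,\dots,W_N$ be independent Brownian motions with mean $0$ and variance $\sigma^2$, describing the fluctuations in production. Let $W_A$ be a Brownian motion with mean $0$ and variance $\sigma_A^2$ on the same probability space, describing the fluctuations in demand. The limit theorem does not require $W_A$ to be independent of the $W_i$.

\begin{defn}\label{def:model}
For $c>0$, the longest steady-state queues under stochastic and deterministic demand are, respectively,
\[
M_N(c):=\max_{i\leq N}\sup_{s\geq0}\bigl(W_i(s)+W_A(s)-cs\bigr),
\qquad
S_N(c):=\max_{i\leq N}\sup_{s\geq0}\bigl(W_i(s)-cs\bigr).
\]
\end{defn}
By continuity, it makes no difference whether the suprema run over $s\geq0$ or $s>0$.

\runin{Cost function.}
Costs enter only in Section \ref{subsec:cost}, where we take $W_A$ independent of the $W_i$. Let $h^{(N)},b^{(N)}>0$ be the holding and backorder costs. In the model of \citet[Section 3]{meijer}, a net capacity $\beta$ and a base-stock level $I/\beta$ lead to the expected cost $F_N(I,\beta):=C_N(I)/\beta+\beta N$, where
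\begin{equation}\label{eq:cost}
C_N(I):=Nh^{(N)}\Bigl(I-\frac{\sigma^2+\sigma_A^2}{2}\Bigr)+\bigl(Nh^{(N)}+b^{(N)}\bigr)\,\E\bigl[(M_N(1)-I)^+\bigr].
\end{equation}
Put $\gamma_N:=Nh^{(N)}/(Nh^{(N)}+b^{(N)})$. The regime is called \emph{balanced} if $\gamma_N$ has a limit in $(0,1)$, and \emph{efficiency-driven} if $\gamma_N\to1$.

\subsection{Preliminary results}
We use the following classical formula; see \citet[Section 3.5.C]{ks}. If $W$ is a Brownian motion with mean $0$ and variance $v>0$, and $c>0$, then
\begin{equation}\label{eq:exp}
\Prob\Bigl(\sup_{s\geq0}\bigl(W(s)-cs\bigr)>x\Bigr)=e^{-2cx/v},\qquad x\geq0.
\end{equation}
Thus $S_N(c)$ is a maximum of $N$ independent exponentials with mean $\sigma^2/(2c)$, and it stays close to a deterministic value.

\begin{lem}[Deterministic demand]\label{lem:S}
For all $c>0$ and $N\geq1$,
\[
\E\Bigl|S_N(c)-\frac{\sigma^2}{2c}\log N\Bigr|\leq\frac{\sigma^2}{c}.
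\]
\end{lem}

\section{Stochastic Demand}\label{sec:stoch}
\subsection{Extreme value limit}\label{subsec:limit}
The limit \eqref{eq:clt} below is Theorem 5.2 of \citet{meijer}. The bound \eqref{eq:L1} is a quantitative form of their Lemma 5.7.

\begin{thm}\label{thm:main}
Let $T:=\frac{\sigma^2}{2\beta^2}\log N$. For all $N\geq3$,
\begin{equation}\label{eq:L1}
\E\Bigl|M_N(\beta)-\frac{\sigma^2}{2\beta}\log N-W_A(T)\Bigr|\leq\frac{6\sigma^2+4\sigma_A^2}{\beta}\,(\log N)^{1/3}.
\end{equation}
Consequently, as $N\to\infty$,
\begin{equation}\label{eq:clt}
\frac{M_N(\beta)-\frac{\sigma^2}{2\beta}\log N}{\sqrt{\log N}}\LimitD\frac{\sigma\sigma_A}{\sqrt2\,\beta}X,\qquad X\sim\mathcal N(0,1).
\end{equation}
Equivalently, for every $x\in\mathbb R$, the probability that the left-hand side of \eqref{eq:clt} exceeds $x$ tends to $1-\Phi\bigl(x\sqrt2\beta/(\sigma\sigma_A)\bigr)$, where $\Phi$ is the standard normal distribution function.
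\end{thm}

The intuition behind the proof is as follows. Moving a drift $\epsilon$ from the servers to the demand gives
\[
M_N(\beta)\leq S_N(\beta-\epsilon)+\sup_{s\geq0}\bigl(W_A(s)-\epsilon s\bigr).
\]
The right-hand side exceeds $\frac{\sigma^2}{2\beta}\log N$ by an amount of order $\epsilon T+1/\epsilon$. This is at best of order $\sqrt{\log N}$, so it hides the fluctuation that we want to identify. However, $-T$ is the derivative of $c\mapsto\frac{\sigma^2}{2c}\log N$ at $c=\beta$. If the transferred drift is measured from time $T$ instead of time $0$, the term $\epsilon T$ cancels. The error becomes $\epsilon^2T+1/\epsilon$, which can be made of order $(\log N)^{1/3}$.

Two lemmas make this precise. For $0<\epsilon<\beta$, define
\begin{align*}
U&:=\max\bigl\{S_N(\beta+\epsilon)+\epsilon T,\ S_N(\beta-\epsilon)-\epsilon T\bigr\},\\
R&:=\sup_{s\geq0}\bigl(|W_A(s)-W_A(T)|-\epsilon|s-T|\bigr).
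\end{align*}
The variable $U$ involves only the servers, and $R$ involves only the demand. The first lemma holds path by path.

\begin{lem}[Comparison]\label{lem:compare}
We have $\;2S_N(\beta)-U-R\;\leq\;M_N(\beta)-W_A(T)\;\leq\;U+R$.
\end{lem}

\begin{lem}[Demand fluctuations]\label{lem:R}
We have $\E[R]\leq2\sigma_A^2/\epsilon$.
\end{lem}

Theorem \ref{thm:main} follows by inserting Lemmas \ref{lem:S} and \ref{lem:R} into Lemma \ref{lem:compare}; see Appendix \ref{app:main}.

\subsection{Convergence of the minimization problem}\label{subsec:cost}
Let $\hat C_N$ be the function \eqref{eq:cost} with $M_N(1)$ replaced by the normal random variable
\[
\hat M_N:=\frac{\sigma^2}{2}\log N+W_A\Bigl(\frac{\sigma^2}{2}\log N\Bigr).
\]
The dimensioning rule of \citet{meijer} is
\[
\hat I_N:=\frac{\sigma^2}{2}\log N+\frac{\sigma\sigma_A}{\sqrt2}\sqrt{\log N}\,\Phi^{-1}(1-\gamma_N),
\qquad
\hat\beta_N:=\sqrt{\hat C_N(\hat I_N)/N}.
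\]

\begin{thm}[Order bound]\label{thm:cost}
If $\liminf_{N\to\infty}\gamma_N>0$, then
\[
\frac{\inf_{I\in\mathbb R,\,\beta>0}F_N(I,\beta)}{F_N(\hat I_N,\hat\beta_N)}=1-O\bigl((\log N)^{-2/3}\bigr).
\]
\end{thm}

\citet[Theorem 5.11]{meijer} obtain the error $o((\log N)^{-1/2})$ for constant $\gamma_N\in(0,1)$, and leave open whether it holds in the efficiency-driven regime. Theorem \ref{thm:cost} covers both cases. Allowing negative $I$ is harmless: $C_N$ is decreasing on $(-\infty,0]$, so the infimum is unchanged, and replacing a negative $\hat I_N$ by $0$ only lowers the cost.

\section{Conclusions}\label{sec:concl}
We derived the Gaussian limit for the longest queue from one pathwise comparison and the exponential law \eqref{eq:exp}. The comparison also gives an $L_1$ rate, and with it a sharper cost guarantee.

Two questions remain. We have not shown that the exponent $1/3$ in \eqref{eq:L1} is optimal. Also, Lemma \ref{lem:compare} uses no distributional property of the paths. It may therefore be useful for the extension to L\'evy processes suggested by \citet{meijer}, for which analogues of Lemmas \ref{lem:S} and \ref{lem:R} would be needed.

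\appendix
\section{Proofs}\label{app}

\subsection{Proofs of Section \ref{sec:model}}\label{app:prelim}

\begin{proof}[Proof of Lemma \ref{lem:S}]
Let $Z:=2cS_N(c)/\sigma^2-\log N$ and $x\geq0$. By \eqref{eq:exp} and the union bound, $\Prob(Z>x)\leq e^{-x}$. By \eqref{eq:exp} and the independence of the $W_i$,
\[
\Prob(Z<-x)=\bigl((1-e^{x}/N)^+\bigr)^N\leq\exp(-e^x)\leq e^{-x}.
\]
Integrating over $x\geq0$ gives $\E|Z|\leq2$.
\end{proof}

\subsection{Proofs of Section \ref{subsec:limit}}\label{app:main}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Since $|s-T|=\max\{T-s,\,s-T\}$, we have
\[
U=\max_{i\leq N}\sup_{s\geq0}\bigl(W_i(s)-\beta s+\epsilon|s-T|\bigr).
\]
For $i\leq N$ and $s\geq0$, write $x=W_i(s)-\beta s$ and $y=W_A(s)-W_A(T)$. By the definition of $R$,
\[
x\pm y\leq x+\epsilon|s-T|+R\leq U+R.
\]
The supremum of $x+y$ over $i$ and $s$ is $M_N(\beta)-W_A(T)$, so the plus sign gives the upper bound. The minus sign gives
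\[
2x=(x+y)+(x-y)\leq M_N(\beta)-W_A(T)+U+R.
\]
The supremum of $x$ is $S_N(\beta)$, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:R}]
The processes $\pm(W_A(T+u)-W_A(T))$, $u\geq0$, and $\pm(W_A(T-u)-W_A(T))$, $0\leq u\leq T$, are Brownian motions with variance $\sigma_A^2$. The variable $R$ is the largest of the four quantities $\sup_u(B(u)-\epsilon u)$, with $B$ one of these processes. Each is nonnegative and, by \eqref{eq:exp}, has mean at most $\sigma_A^2/(2\epsilon)$. Bounding their maximum by their sum proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<\epsilon\leq\beta/2$. Lemma \ref{lem:S} says that $\E|S_N(c)-\beta^2T/c|\leq\sigma^2/c$. Together with the identity
\[
\frac{\beta^2}{\beta\pm\epsilon}\pm\epsilon=\beta+\frac{\epsilon^2}{\beta\pm\epsilon},
\]
this gives
\[
\E\bigl|S_N(\beta\pm\epsilon)\pm\epsilon T-\beta T\bigr|\leq\frac{\sigma^2+\epsilon^2T}{\beta\pm\epsilon}.
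\]
Adding the two cases, we get $\E|U-\beta T|\leq3(\sigma^2+\epsilon^2T)/\beta$. Now subtract $\beta T$ throughout Lemma \ref{lem:compare}, and apply Lemmas \ref{lem:S} and \ref{lem:R}:
\[
\E\bigl|M_N(\beta)-\beta T-W_A(T)\bigr|
\leq2\,\E|S_N(\beta)-\beta T|+\E|U-\beta T|+\E[R]
\leq\frac{5\sigma^2+3\epsilon^2T}{\beta}+\frac{2\sigma_A^2}{\epsilon}.
\]
For $N\geq3$ we may take $\epsilon=\frac\beta2(\log N)^{-1/3}$. The right-hand side is then
\[
\frac1\beta\Bigl(5\sigma^2+\bigl(\tfrac38\sigma^2+4\sigma_A^2\bigr)(\log N)^{1/3}\Bigr).
\]
Since $\beta T=\frac{\sigma^2}{2\beta}\log N$ and $\log N\geq1$, this proves \eqref{eq:L1}.

By \eqref{eq:L1}, the left-hand side of \eqref{eq:clt} differs from $W_A(T)/\sqrt{\log N}$ by $O((\log N)^{-1/6})$ in $L_1$. For every $N\geq3$, the latter variable is normal with mean $0$ and variance $\sigma^2\sigma_A^2/(2\beta^2)$. This proves \eqref{eq:clt}.
\end{proof}

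\subsection{Proofs of Section \ref{subsec:cost}}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
The function $\hat C_N$ is convex, and its derivative $Nh^{(N)}-(Nh^{(N)}+b^{(N)})\Prob(\hat M_N>I)$ vanishes at $\hat I_N$. Hence $m_N:=\hat C_N(\hat I_N)$ is its minimum. Since $(Nh^{(N)}+b^{(N)})z^+\geq Nh^{(N)}z$ for all real $z$,
\[
m_N\geq\tfrac12Nh^{(N)}\bigl(\sigma^2\log N-\sigma^2-\sigma_A^2\bigr),
\]
which is positive for large $N$. The map $z\mapsto(z-I)^+$ is $1$-Lipschitz, so for every $I$,
\[
|C_N(I)-\hat C_N(I)|\leq\frac{Nh^{(N)}}{\gamma_N}\,\E|M_N(1)-\hat M_N|=:\delta_Nm_N.
\]
By \eqref{eq:L1} and the lower bound on $m_N$, we have $\delta_N=O((\log N)^{-2/3})$. Once $\delta_N<1$, every pair $(I,\beta)$ satisfies
\[
F_N(I,\beta)\geq(1-\delta_N)\Bigl(\frac{m_N}{\beta}+\beta N\Bigr)\geq2(1-\delta_N)\sqrt{Nm_N},
\]
whereas $F_N(\hat I_N,\hat\beta_N)\leq2(1+\delta_N)\sqrt{Nm_N}$. The ratio in the theorem therefore lies between $(1-\delta_N)/(1+\delta_N)$ and $1$.
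\end{proof}

\end{document}
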